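\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\Conj}{\mathsf{Conj}}
\newcommand{\Sync}{\mathsf{Sync}}
\newcommand{\hol}{\mathsf{Hol}}
\newcommand{\bs}{\mathbf{bs}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\dd}{\xrightarrow[n]{(d)}}
\newcommand{\bls}{{\tiny$\blacksquare$}\ }
\DeclareMathOperator{\Var}{Var}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
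\newtheorem{pro}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\title{Iterated snakes seen from a single origin:\\ a short proof of the convergence of random feuilletages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lionni and Marckert introduced the random feuilletages as possible analogues of the Brownian map in higher dimensions. Their main theorem states that the iterated discrete snakes encoding these spaces converge, as pointed objects, to the iterated Brownian snake. Each iteration moves the root to a minimum of the labels, and much of their proof deals with the discontinuity of this operation.

We give a shorter proof in which the position of this minimum never has to be controlled. When all the processes are read from one origin on the circle, the changes of root cancel, and the limit is a Markov chain of Gaussian processes whose covariance depends continuously on the previous state. Two elementary lemmas give convergence to this chain for the uniform topology. The theorem of Lionni and Marckert follows by applying a Lipschitz map.
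\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{The objects and the main idea}

How much must one know about the roots of iterated random trees in order to find their scaling limit?

The trees in question were introduced by Lionni \& Marckert \cite{LM}. The first is a uniform planar tree with $n$ edges. Its nodes are labeled by a branching random walk, the labels are listed around the tree, and this list, read cyclically from its first minimum, gives the heights of the nodes of a second tree. Repeating the operation produces $D$ labeled trees, which form the \emph{$D$th discrete snake}. Gluing them together gives the \emph{$D$th discrete feuilletage}. The main theorem of \cite{LM}, which is Theorem~\ref{theo:main} below, is the convergence of these objects after normalization, the trees being pointed (the root vertex is remembered, but not the root corner).

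The obstacle is that the position of the first minimum of a function is not continuous in that function. We avoid it by three observations.

\smallskip
\noindent\bls A function $f$ on the circle defines a tree distance $d_f$ by a formula which involves no root and is continuous in $f$. The law of the increments of a Brownian labeling depends only on $d_f$.

\noindent\bls Hence, if all the changes of root are undone, the continuous construction becomes the following chain: $\bZ^{(0)}$ is a Brownian excursion and, given the previous steps, $\bZ^{(j)}$ is a centered Gaussian process with
\[
\bZ^{(j)}(0)=0,\qquad \Var\bigl(\bZ^{(j)}(s)-\bZ^{(j)}(t)\bigr)=d_{\bZ^{(j-1)}}(s,t).
\]
\noindent\bls Treated in the same way, the discrete snakes obey this rule up to small errors. Since the rule is continuous, it passes to the limit.

\subsection{Plan of the paper}

The continuous objects are defined in Sec.~\ref{sec:cont}. The discrete ones are defined in Sec.~\ref{sec:disc}, where their convergence to the above chain is stated. Sec.~\ref{sec:pointed} presents the pointed objects and the theorem of Lionni \& Marckert. Sec.~\ref{sec:proofs} contains the proofs.

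\subsection{Earlier work and comments on the proof}

For $D=1$ the theorem is the convergence of the discrete snake (Marckert \& Mokkadem \cite{MMsnake}, Janson \& Marckert \cite{JM}), and the first two trees are those used in \cite{MM} to define the Brownian map. For general $D$ we know of no proof other than that of \cite{LM}; the numerical study of Castro \& Tanasa \cite{CT} quotes the result from there.

The following parts of that proof are no longer needed (statements of \cite{LM} are numbered as in its arXiv version):

\smallskip
\noindent\bls the completeness of a quotient function space, the study of the accumulation points of rerooted processes, and the lifting back to rooted trees at each step (Prop.~4.2, Prop.~4.6, Lemma~5.8), together with all uses of Skorokhod's representation;

\noindent\bls the aperiodicity of the labels (Prop.~5.6 and the last part of Theo.~5.7);

\noindent\bls the general comparison of height and contour processes (Theo.~5.3, Prop.~5.5), which is replaced by an explicit bi-Lipschitz change of time;

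\noindent\bls the theorem of \cite{MMsnake,JM} for $D=1$ (Prop.~5.4), which is here proved along with the other cases.

\smallskip
Several ingredients are borrowed. The halving of the H\"older exponent at each step is the tightness mechanism of \cite{LM}. The cumulated shifts also come from \cite[Sec.~2.4.2]{LM}, where they serve to define the feuilletage. The formula for $d_f$ is that of the function $D^\circ$ in the theory of the Brownian map (see Le Gall \cite{LG}), and rerooting a snake is a classical operation \cite{MM,LGW}. The count of steps in Lemma~\ref{lem:contour} is that of \cite[Lemma~2]{MMdepth}. The use of the cycle lemma for the first tree follows \cite{JM,LM}, and the estimates of Lemma~\ref{lem:labels} are of a standard kind (compare \cite[Sec.~4]{LGM}). Our contribution is to apply the shifts \emph{before} passing to the limit, and to identify the limit by a rule in which no minimum has to be located.

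\section{Iterated Brownian snakes}\label{sec:cont}

\noindent{\bf Notation.} Let $C^0$ be the space of continuous $1$-periodic functions $f:\R\to\R$ with $f(0)=0$, and $C^+$ the subset of non-negative ones. A function on $[0,1]$ which vanishes at both ends is identified with its periodic extension. For $q\in(0,1)$ and $a\in\R$, set
\[
\|f\|=\max f-\min f,\qquad \hol_q(f)=\sup_{s\ne t}\frac{|f(s)-f(t)|}{|s-t|^q},\qquad \Psi_af=f(a+\cdot)-f(a).
\]
Since $\|f\|_\infty\le\|f\|\le2\|f\|_\infty$, the norm $\|\cdot\|$ defines the uniform topology. Restricting the supremum in $\hol_q(f)$ to $s,t\in[0,1]$ changes it by a factor at most $2$. The shifts $\Psi_a$ are linear, satisfy $\Psi_a\Psi_b=\Psi_{a+b}$, and preserve $\|\cdot\|$ and $\hol_q$. They act on pairs coordinatewise, and the norm of a pair is the sum of the two norms. Finally, $a(f)$ is the first point of $[0,1]$ at which $f$ is minimal, and
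\[
\Conj(f)=\Psi_{a(f)}f\in C^+ .
\]

\subsection{Trees and labelings without a root}

For $f\in C^0$ and $s,t\in\R$, let $I$ and $J$ be the two closed arcs into which $s$ and $t$ cut the circle $\R/\Z$ (a point and the whole circle if $s=t$ modulo $1$). Set
\begin{align*}
d_f(s,t)&=f(s)+f(t)-2\max\bigl\{\min\nolimits_I f,\ \min\nolimits_J f\bigr\},\\
\Gamma_f(s,t)&=\tfrac12\bigl(d_f(0,s)+d_f(0,t)-d_f(s,t)\bigr).
\end{align*}
Directly from the definition,
\begin{equation}\label{eq:d}
d_{\Psi_af}(s,t)=d_f(a+s,a+t),\qquad \|d_f-d_g\|_\infty\le4\|f-g\|_\infty .
\end{equation}
If $f\in C^+$ and $0\le s\le t\le1$, then $d_f(s,t)=f(s)+f(t)-2\min_{[s,t]}f$ is the usual distance in the tree with contour $f$, and $\Gamma_f(s,t)=\min_{[s,t]}f$ is the usual covariance of Brownian motion indexed by this tree. Every $f\in C^0$ is a shift of an element of $C^+$, so by \eqref{eq:d}, $\Gamma_f$ is the covariance of a shift of such a process. In particular it is positive semidefinite.

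\begin{defi}
A snake is a pair $[f,w]\in C^+\times C^0$ such that $w(s)=w(t)$ whenever $d_f(s,t)=0$.

A Brownian labeling of $f\in C^0$ is a random element $\bZ$ of $C^0$ which is centered Gaussian with $\Var(\bZ(s)-\bZ(t))=d_f(s,t)$, or equivalently with covariance $\Gamma_f$.
\end{defi}

By \eqref{eq:d}, for every $a\in\R$,
\begin{equation}\label{eq:equiv}
\bZ\text{ is a Brownian labeling of }f\quad\Longrightarrow\quad\Psi_a\bZ\text{ is a Brownian labeling of }\Psi_af.
\end{equation}

\subsection{Iteration and synchronization}

\begin{defi}[\cite{LM}]\label{def:bs}
The $D$th Brownian snake $\bs[D]=([\bh^{(j)},\bl^{(j)}],\,1\le j\le D)$ is built as follows. The process $\bh^{(1)}$ is a normalized Brownian excursion $\se$. Given $(\bh^{(1)},\bl^{(1)},\dots,\bh^{(j)})$, the process $\bl^{(j)}$ is a Brownian labeling of $\bh^{(j)}$. Then $\bh^{(j+1)}=\Conj(\bl^{(j)})$.
\end{defi}

The next statement is \cite[Theo.~2.12]{LM}. It is proved again in Sec.~\ref{sec:exist}.

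\begin{pro}\label{pro:exist}
The continuous labelings required in Definition~\ref{def:bs} exist, and each $[\bh^{(j)},\bl^{(j)}]$ is a.s.\ a snake.
\end{pro}

We now undo the changes of root. For any sequence of snakes $E=([f_j,w_j],\,1\le j\le D)$, set
\[
\Sync(E)=\bigl(\Psi_{-A_j}[f_j,w_j],\ 1\le j\le D\bigr),\qquad\text{where } A_j=a(w_1)+\dots+a(w_{j-1})
\]
and $A_1=0$. Write $[X_j,Z_j]$ for the $j$th pair of $\Sync(E)$. Since $Z_j=\Psi_{-A_{j+1}}\Conj(w_j)$, we have
\begin{equation}\label{eq:cancel}
\|X_{j+1}-Z_j\|=\|f_{j+1}-\Conj(w_j)\|.
\end{equation}

\begin{lem}\label{lem:law}
The law of $\Sync(\bs[D])$ is the only law of a sequence $([\bX^{(j)},\bZ^{(j)}],\,1\le j\le D)$ in $(C^0)^{2D}$ such that:
\begin{itemize}\itemsep0pt
\item[\rm(S1)] $\bX^{(1)}$ is distributed as $\se$;
\item[\rm(S2)] $\bX^{(j+1)}=\bZ^{(j)}$ a.s., for $j<D$;
\item[\rm(S3)] given $\bP^{(j)}:=(\bX^{(1)},\bZ^{(1)},\dots,\bX^{(j)})$, the process $\bZ^{(j)}$ is a Brownian labeling of $\bX^{(j)}$, for $j\le D$.
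\end{itemize}
\end{lem}

\begin{proof}
These conditions give the law of each coordinate given the previous ones, so they determine the joint law. For $\Sync(\bs[D])$, (S1) is clear and (S2) follows from \eqref{eq:cancel}. Conditioning on $(\bh^{(1)},\bl^{(1)},\dots,\bh^{(j)})$ fixes both $A_j$ and $\bP^{(j)}$, so (S3) follows from \eqref{eq:equiv}.
\end{proof}

\section{Iterated discrete snakes}\label{sec:disc}

\noindent{\bf Convention.} Trees are rooted and planar. Contour and label sequences are interpolated linearly and extended periodically.

\subsection{The combinatorial construction}\label{sec:constr}

\noindent\bls {\bf From a tree to labels.} Let $T$ be a tree with $N$ edges. Put independent variables $\bY_e$, uniform in $\{-1,0,1\}$, on its edges. The label of a node is the sum of the $\bY_e$ along its path to the root. The contour walk goes around $T$ in $2N$ steps, starting from the root. The \emph{contour process} $C(k)$ and the \emph{label process} $\bL(k)$, $0\le k\le2N$, are the height and the label of the node visited at time $k$.

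\smallskip
\noindent\bls {\bf From labels to a tree.} Let $(L(k),\,0\le k\le N)$ have steps in $\{-1,0,1\}$ and satisfy $L(0)=L(N)=0$. Let $k_*$ be the first time at which it is minimal. We denote by $\Phi(L)$ the tree with $N$ edges whose non-root nodes $v_0,\dots,v_{N-1}$, listed in order of first visit, have heights
\begin{equation}\label{eq:Phi}
|v_k|=1+L(k_*+k)-L(k_*).
\end{equation}

\begin{defi}[\cite{LM}]
Let $\bT_n^{(1)}$ be uniform among trees with $n$ edges. Given the construction up to $\bT_n^{(j)}$, label this tree using new independent variables, let $\bC_n^{(j)}$ and $\bL_n^{(j)}$ be its contour and label processes, and set $\bT_n^{(j+1)}=\Phi(\bL_n^{(j)})$. Thus $\bT_n^{(j)}$ has $2^{j-1}n$ edges. With $\alpha_n^{(1)}=\sqrt{2n}$ and $\alpha_n^{(j+1)}=(2\alpha_n^{(j)}/3)^{1/2}$, set
\[
\bc_n^{(j)}(t)=\bC_n^{(j)}(2^jnt)/\alpha_n^{(j)},\qquad \bl_n^{(j)}(t)=\bL_n^{(j)}(2^jnt)/\alpha_n^{(j+1)}.
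\]
The normalized $D$th discrete snake is the sequence of snakes $\bs_n[D]=([\bc_n^{(j)},\bl_n^{(j)}],\,1\le j\le D)$.
\end{defi}

For each $j$, the normalization $\alpha_n^{(j)}$ is a constant multiple of $n^{1/2^j}$.

\subsection{Convergence of the synchronized snakes}

\begin{theo}\label{theo:sync}
For every $D\ge1$,
\[
\Sync(\bs_n[D])\dd\Sync(\bs[D])\quad\text{in }(C^0)^{2D},\text{ for the uniform topology.}
\]
\end{theo}

The proof is in Sec.~\ref{sec:proofsync}.

\section{Pointed snakes and feuilletages}\label{sec:pointed}

\subsection{Convergence of pointed snakes}

Two snakes $\sigma=[f,w]$ and $\sigma'=[f',w']$ define the same \emph{pointed snake} if $\sigma'=\sigma(a+\cdot)$ for some $a$. This is equivalent to $\sigma'=\Psi_a\sigma$. Indeed, the latter relation gives $0\le f'(-a)=-f(a)$, so that $f(a)=0$, and then $w(a)=0$. The class of $\sigma$ is denoted by $\pi_\bullet\sigma$. The circle is compact and acts continuously by isometries, so
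\[
D_\Psi(\pi_\bullet\sigma,\pi_\bullet\sigma')=\min_a\|\Psi_a\sigma-\sigma'\|
\]
is a distance. For $D$-tuples of pointed snakes, $D_{\Psi,D}$ is the sum of the $D$ distances.

In the \emph{measured version}, a snake also carries a probability measure $\mu$ on $\R/\Z$, which $\Psi_a$ sends to $\mu(a+\cdot)$. The Prokhorov distance between the measures is then added inside the minimum. Each $[\bh^{(j)},\bl^{(j)}]$ carries the Lebesgue measure $\lambda$, and $[\bc_n^{(j)},\bl_n^{(j)}]$ carries the uniform measure $\lambda_n^{(j)}$ on its corners, the multiples of $1/(2^jn)$.

\begin{theo}[{Lionni \& Marckert \cite[Theo.~4.11]{LM}}]\label{theo:main}
For every $D\ge1$,
\[
\bigl(\pi_\bullet[\bc_n^{(j)},\bl_n^{(j)}],\ 1\le j\le D\bigr)\dd\bigl(\pi_\bullet[\bh^{(j)},\bl^{(j)}],\ 1\le j\le D\bigr)
\]
for the distance $D_{\Psi,D}$. The same holds for the measured version.
\end{theo}

We deduce this from Theorem~\ref{theo:sync} in Sec.~\ref{sec:proofmain}.

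\begin{rem}
In \cite{LM}, $D_\Psi$ is written with $\|\cdot\|_\infty$. This changes it by a factor at most $2$ and gives the same topology. For the measures we use weak convergence, which is the convergence invoked in \cite[Rem.~2.4]{LM}. The total variation distance is also named there, but it cannot be meant literally, since $\lambda_n^{(j)}$ and $\lambda$ are mutually singular.
\end{rem}

\subsection{Convergence of pointed feuilletages}

The \emph{feuilletage} of a sequence of measured snakes $([f_j,w_j,\mu_j],\,1\le j\le D)$ is the quotient of the circle obtained by identifying $x$ and $y$ whenever, for some $j$, both lie in the support of $\mu_j$ and $d_{f_j}(x-A_j,y-A_j)=0$. The \emph{pointed feuilletage} of a sequence of measured pointed snakes is the family of the feuilletages of its representatives. In \cite{LM}, convergence of pointed feuilletages means, by definition, convergence of the measured pointed snakes encoding them. The convergence of the pointed discrete feuilletages \cite[Theo.~4.16]{LM},
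\[
\mathbf r_n^\bullet[D]\dd\mathbf r^\bullet[D],
\]
is therefore the measured version of Theorem~\ref{theo:main}.

\begin{rem}
The distance $D_{\Psi,D}$ allows each snake to be rotated separately, whereas Theorem~\ref{theo:sync} keeps their relative positions. By \eqref{eq:d}, it gives the joint convergence in distribution, for the uniform topology, of the $D$ functions $d_{f_j}(\cdot-A_j,\cdot-A_j)$ which define the gluing. As in \cite{LM}, no Gromov--Hausdorff convergence of the feuilletages is asserted.
\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{The ingredients}

The letter $K$ denotes constants which depend only on the exponents involved ($p,q,q',\gamma$).

\subsubsection{Classical results}

\noindent{\bf (E) Convergence to the excursion} (Kaigh \cite{Kaigh}; in this form, \cite[Theo.~2.10]{LGM}). The rescaled uniform Dyck path $\bc_n^{(1)}$ converges in distribution to $\se$ for the uniform topology.

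\smallskip
\noindent{\bf (C) Cycle lemma} \cite{DM}. Each ordering of $n$ steps $+1$ and $n+1$ steps $-1$ is obtained exactly once by appending a step $-1$ to a Dyck path of length $2n$ and applying one of the $2n+1$ rotations to the steps.

\smallskip
\noindent{\bf (H) Hoeffding's inequality} \cite[Theo.~2 and~4]{Hoef}. Let $S=\sum_i b_iY_i$, with the $Y_i$ independent and $[-1,1]$-valued, and $v=\sum_i b_i^2$; or let $S$ be the sum of $v$ draws without replacement from a finite list of numbers in $[-1,1]$. Then $\mathbb P(|S-\E S|> x\sqrt v)\le2\exp(-x^2/2)$ for $x>0$. Hence $\|S-\E S\|_{L^p}\le K\sqrt v$ for all $p\ge1$.

\smallskip
\noindent{\bf (K) Kolmogorov's criterion} (\cite[Chap.~I, Theo.~2.1]{RY} and its proof). Let $0<q<\gamma\le1$ and $p>1/(\gamma-q)$. If $\|\bZ(s)-\bZ(t)\|_{L^p}\le M|s-t|^\gamma$ on $[0,1]$, then $\bZ$ has a continuous version, whose $q$-H\"older constant on $[0,1]$ has expectation at most $KM$.

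\smallskip
We use (K) mostly as follows. Let $0<2q<q'<1$, let $f\in C^+$ satisfy $\hol_{q'}(f)<\infty$, and let $\bZ$ be a process on $[0,1]$ vanishing at both ends. Since $d_f(s,t)\le2\hol_{q'}(f)|s-t|^{q'}$, taking $\gamma=q'/2$ gives, for a continuous version of $\bZ$,
\begin{equation}\label{eq:half}
\|\bZ(s)-\bZ(t)\|_{L^p}\le K d_f(s,t)^{1/2}\ \text{ for all }p,s,t\quad\Longrightarrow\quad\E\,\hol_q(\bZ)\le K\,\hol_{q'}(f)^{1/2}.
\end{equation}

\subsubsection{The labels on a fixed tree are almost Gaussian}

Given real numbers $u_1,t_1,\dots,u_m,t_m$, define for $f\in C^0$
\[
U(f)=\sum_k u_kf(t_k),\qquad Q(f)=\sum_{k,l}u_ku_l\,\Gamma_f(t_k,t_l)\ \ge0 .
\]
Both maps are continuous on $C^0$, the second by \eqref{eq:d}.

\begin{lem}\label{lem:labels}
Let $C$ and $\bL$ be the contour and label processes of a fixed tree $T$ with $N$ edges. For $r>0$, set $c=C(2N\cdot)/r$ and $\bl=\bL(2N\cdot)/\sqrt{2r/3}$. Then:
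\begin{itemize}\itemsep0pt
\item[$(i)$] $\E\,\hol_q(\bl)\le K\,\hol_{q'}(c)^{1/2}$ whenever $0<2q<q'<1$;
\item[$(ii)$] $\E\exp\bigl(iU(\Psi_a\bl)\bigr)=\exp\bigl(-Q(\Psi_ac)/2\bigr)+O(1/r)$ as $r\to\infty$, uniformly in $N$, $T$ and $a\in\R$.
\end{itemize}
\end{lem}

\begin{proof}
View the edges as segments of length one. Let $\chi_e(t)\in[0,1]$ be the length of the part of the edge $e$ lying between the root and the point visited at time $2Nt$. For all real $s,t$, with $\delta_e=\chi_e(s)-\chi_e(t)$,
\[
\bl(s)-\bl(t)=\sqrt{\frac3{2r}}\sum_e\delta_e\bY_e,\qquad d_c(s,t)=\frac1r\sum_e|\delta_e|.
\]
As $\delta_e^2\le|\delta_e|$, assertion $(i)$ follows from (H) and \eqref{eq:half}.

We have $\Var\bY_e=2/3$, and $\delta_e^2=|\delta_e|$ for all edges but at most two. Hence $\Var(\bl(s)-\bl(t))=d_c(s,t)+O(1/r)$. By \eqref{eq:d} and polarization, the variance $V$ of $U(\Psi_a\bl)$ is $Q(\Psi_ac)+O(1/r)$. Moreover $U(\Psi_a\bl)=\sum_eb_e\bY_e$ with $\max_eb_e^2=O(1/r)$, and $V=\frac23\sum_eb_e^2$. Therefore
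\[
\E\exp\bigl(iU(\Psi_a\bl)\bigr)=\prod_e\frac{1+2\cos b_e}3=\exp\Bigl(-\frac V2\bigl(1+O(1/r)\bigr)\Bigr)=\exp(-V/2)+O(1/r),
\]
the last equality because $V\exp(-V/4)$ is bounded. The implied constants depend only on $u_1,\dots,u_m$.
\end{proof}

\subsubsection{The next contour is almost a time change of the labels}

\begin{lem}\label{lem:contour}
Let $L$ be a deterministic sequence with $N$ steps as in Sec.~\ref{sec:constr}, and let $C$ be the contour process of $\Phi(L)$. For $r>0$ and $q\in(0,1)$, set $\ell=L(N\cdot)/r$, $c=C(2N\cdot)/r$ and $M=\hol_q(\ell)$. Then
\[
\hol_q(c)\le2M+4N^q/r,\qquad \|c-\Conj(\ell)\|_\infty\le2/r+M^{1+q}(r/N)^q .
\]
\end{lem}

\begin{proof}
Let $G=L(k_*+\cdot)-L(k_*)$, so that $g:=\Conj(\ell)=G(N\cdot)/r$. One step before its first visit to $v_k$, the contour has made $k$ steps up, and by \eqref{eq:Phi} it is at height $G(k)$. It has thus made $k-G(k)$ steps down, and
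\[
C\bigl(2k-G(k)\bigr)=G(k).
\]
By periodicity this holds for all $k\in\Z$. The map $\theta(t)=t-rg(t)/(2N)$ has slopes in $[1/2,3/2]$, so it is a bijection of $\R$ with a $2$-Lipschitz inverse. The function $c\circ\theta-g$ vanishes at the multiples of $1/N$ and is $(4N/r)$-Lipschitz, whence
\begin{equation}\label{eq:time}
\|c\circ\theta-g\|_\infty\le2/r .
\end{equation}
It follows that $|c(s)-c(t)|\le2M|s-t|^q+4/r$, which gives the H\"older bound when $|s-t|\ge1/N$. When $|s-t|<1/N$, use instead $|c(s)-c(t)|\le2N|s-t|/r\le2N^q|s-t|^q/r$.

Finally $\|g\|_\infty\le M$, so $|\theta(t)-t|\le rM/N$ and $\|g\circ\theta-g\|_\infty\le M(rM/N)^q$. Together with \eqref{eq:time}, this bounds $\|c\circ\theta-g\circ\theta\|_\infty=\|c-g\|_\infty$ as claimed.
\end{proof}

\subsection{Proof of Proposition \ref{pro:exist}}\label{sec:exist}

The excursion $\se$ is a.s.\ H\"older continuous. If $f\in C^+$ is H\"older continuous, then \eqref{eq:half} applies to the centered Gaussian process with covariance $\Gamma_f$, and provides a H\"older continuous Brownian labeling $\bZ$ of $f$. Since $\Conj$ preserves $\hol_q$, the construction can be iterated. Moreover, a.s.\ $\bZ(s)=\bZ(t)$ on a fixed countable dense subset of $\{(s,t):d_f(s,t)=0\}$, hence on this whole set by continuity. So $[f,\bZ]$ is a snake. \qed

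\subsection{Proof of Theorem \ref{theo:sync}}\label{sec:proofsync}

Write $[\bX_n^{(j)},\bZ_n^{(j)}]=\Psi_{-\bA_n^{(j)}}[\bc_n^{(j)},\bl_n^{(j)}]$ for the $j$th pair of $\Sync(\bs_n[D])$.

\paragraph{Tightness.} We claim that for every $j\ge1$,
\begin{align}
\sup\nolimits_n\E\,\hol_q(\bc_n^{(j)})&<\infty\qquad\text{for } 0<q<2^{-j},\label{eq:hc}\\
\sup\nolimits_n\E\,\hol_q(\bl_n^{(j)})&<\infty\qquad\text{for } 0<q<2^{-j-1}.\label{eq:hl}
\end{align}
Lemma~\ref{lem:labels}$(i)$, applied given $\bT_n^{(j)}$ with $r=\alpha_n^{(j)}$, shows that \eqref{eq:hc} implies \eqref{eq:hl}. Lemma~\ref{lem:contour}, with $N=2^jn$ and $r=\alpha_n^{(j+1)}$, shows that \eqref{eq:hl} implies \eqref{eq:hc} for $j+1$, since $N^q/r$ is bounded.

It remains to check \eqref{eq:hc} for $j=1$. Append a step $-1$ to $\bC_n^{(1)}$, rotate the steps uniformly at random, and let $\bW$ be the resulting interpolated walk on $[0,2n+1]$. By (C), its steps are drawn without replacement from $n$ copies of $+1$ and $n+1$ copies of $-1$. Its increments have mean in $[-1,0]$, so (H) gives $\|\bW(x)-\bW(y)\|_{L^p}\le K|x-y|^{1/2}$ for integers $x,y$. This extends to real $x,y$ because $\bW$ is $1$-Lipschitz. By (K), for $q<1/2$ the $q$-H\"older constant of $\bW((2n+1)\cdot)/\sqrt{2n}$ has bounded expectation. An increment of $\bC_n^{(1)}$ over a subinterval of $[0,2n]$ is the sum of at most two increments of $\bW$ over intervals which are no longer. This proves the claim.

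The shifts preserve $\hol_q$, and the sets $\{f\in C^0:\hol_q(f)\le M\}$ are compact. Hence the sequence $(\Sync(\bs_n[D]))$ is tight.

\paragraph{Identification of the limit.} Let $([\bX^{(j)},\bZ^{(j)}],\,1\le j\le D)$ be its limit in distribution along a subsequence. It suffices to check the three conditions of Lemma~\ref{lem:law}.

\smallskip
\noindent\bls (S1) is (E), since $\bX_n^{(1)}=\bc_n^{(1)}$.

\smallskip
\noindent\bls (S2) holds because, by \eqref{eq:cancel},
\[
\|\bX_n^{(j+1)}-\bZ_n^{(j)}\|=\|\bc_n^{(j+1)}-\Conj(\bl_n^{(j)})\|\longrightarrow0\quad\text{in probability.}
\]
Indeed, in the second bound of Lemma~\ref{lem:contour} we have $r\to\infty$ and $r/N\to0$, while $M$ is tight by \eqref{eq:hl}.

\smallskip
\noindent\bls For (S3), condition on the construction up to the unlabeled tree $\bT_n^{(j)}$. This fixes $\bA_n^{(j)}$ and $\bP_n^{(j)}:=(\bX_n^{(1)},\bZ_n^{(1)},\dots,\bX_n^{(j)})$. Lemma~\ref{lem:labels}$(ii)$, with $a=-\bA_n^{(j)}$ and $r=\alpha_n^{(j)}$, then gives for every bounded continuous $F$
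\[
\E\Bigl[F(\bP_n^{(j)})\exp\bigl(iU(\bZ_n^{(j)})\bigr)\Bigr]=\E\Bigl[F(\bP_n^{(j)})\exp\bigl(-Q(\bX_n^{(j)})/2\bigr)\Bigr]+O\bigl(1/\alpha_n^{(j)}\bigr).
\]
Both integrands are bounded continuous functions of $\Sync(\bs_n[D])$. We may therefore pass to the limit and, $F$ being arbitrary,
\[
\E\Bigl[\exp\bigl(iU(\bZ^{(j)})\bigr)\Bigm|\bP^{(j)}\Bigr]=\exp\bigl(-Q(\bX^{(j)})/2\bigr)\quad\text{a.s.}
\]
For a regular conditional law of $\bZ^{(j)}$, this holds a.s.\ for all $m$ and all rational $u_k,t_k$ at once, hence for all real $u_k,t_k$ by continuity. So given $\bP^{(j)}$, the process $\bZ^{(j)}$ is centered Gaussian with covariance $\Gamma_{\bX^{(j)}}$, which is (S3). \qed

\subsection{Proof of Theorem \ref{theo:main}}\label{sec:proofmain}

Let $\mathcal S\subset(C^0)^2$ be the set of all shifts $\Psi_a\sigma$ of snakes $\sigma$. For snakes $\sigma,\sigma'$ and real numbers $a,b$,
\[
D_\Psi(\pi_\bullet\sigma,\pi_\bullet\sigma')\le\|\Psi_{a-b}\sigma-\sigma'\|=\|\Psi_a\sigma-\Psi_b\sigma'\|.
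\]
Thus $\Psi_a\sigma\mapsto\pi_\bullet\sigma$ is a well-defined $1$-Lipschitz map on $\mathcal S$. Both sides of the convergence in Theorem~\ref{theo:sync} take their values in $\mathcal S^D$. Applying this map to each of the $D$ pairs gives the first assertion.

If every snake is given the rotation invariant measure $\lambda$, the distances are unchanged, so the convergence still holds. Replacing $\lambda$ by $\lambda_n^{(j)}$ then moves the $j$th discrete snake by at most $1/(2^jn)$. This gives the measured version. \qed

\end{document}
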